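\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title{Definable types in $C$-minimal and weakly o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Marker--Steinhorn theorem, all types over an o-minimal structure are definable as soon as its 1-types are. Cubides Kovacsics and Delon asked whether the same holds for $C$-minimal structures, and left the weakly o-minimal case open as well. We show that both statements are false, even for fields. One explicit ternary relation expands $\C((t^\R))$ to a $C$-minimal field, and $\R((t^\R))$ to a weakly o-minimal field, over which all 1-types are definable. Yet every model of either theory has a 2-type which is not definable. For each $n\geq 1$ we also build $C$-minimal and weakly o-minimal structures over which all $n$-types, but not all $(n+1)$-types, are definable. In the positive direction, we prove that in every $C$-minimal field the implication holds for the types which do not enlarge the value group.
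\end{abstract}

\maketitle

\section{Introduction}

Let $M\prec N$ be first order structures and let $a$ be a finite tuple from $N$. The type of $a$ over $M$ is \emph{definable} if, for each formula $\phi(x,y)$, the trace $\{m\in M^{|y|}: N\models\phi(a,m)\}$ is definable in $M$. Throughout, ``definable'' allows parameters. In a stable theory every type has this property. In an unstable theory, having only definable types is a strong form of completeness of the model. The real field has it, by van den Dries \cite{vdD}, and so does $\Q_p$, by Delon \cite{Delon}. One would like to be able to test it on single elements. We use the notation of \cite{CD}.

\begin{definition}
For $n\geq 1$, $T_n(M,N)$ is the statement that every $n$-tuple from $N$ has a definable type over $M$. We write $T_n(M)$ when this holds for all $N\succ M$.
\end{definition}

The two basic results are the following, where ACVF is the theory of algebraically closed non-trivially valued fields.

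\begin{theorem}\label{known}\
\begin{enumerate}
\item \textup{(Marker--Steinhorn \cite{MS}, see also \cite{AG})} If $M$ is o-minimal, then $T_1(M,N)$ implies $T_n(M,N)$ for all $n$. Hence $T_1(M)$ implies $T_n(M)$ for all $n$.
\item \textup{(Delon \cite{Delon}, Cubides Kovacsics--Delon \cite{CD})} If $M$ is a model of $ACVF$, then $T_1(M)$ implies $T_n(M)$ for all $n$. However, for no $n$ does $T_n(M,N)$ imply $T_{n+1}(M,N)$ in $ACVF$.
\end{enumerate}
\end{theorem}

The relative statement, about $T_n(M,N)$, also fails in weakly o-minimal theories, by Baizhanov \cite{Bai}. The absolute statement, about $T_n(M)$, fails in NIP theories, by Chernikov and Simon \cite{CS}. Later work extended the analysis of \cite{CD} to real closed, $p$-adically closed and other pure henselian valued fields \cite{CY,Tou}. It is a key input for the pro-definability of spaces of definable types \cite{CY,CHY}. These results do not decide the absolute statement for the two classes closest to o-minimality.

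\begin{definition}
A structure equipped with a $C$-relation is \emph{$C$-minimal} if, in every model of its theory, each definable subset of the universe is quantifier free definable from $C$ alone \cite{MacS}. The only $C$-relations we need are those of valued fields, given by $C(x,y,z)\Leftrightarrow v(x-y)<v(y-z)$. A \emph{$C$-minimal field} is a $C$-minimal expansion of a model of ACVF. An ordered structure is called \emph{weakly o-minimal} here if, in every model of its theory, each definable subset of the universe is a finite union of convex sets.
\end{definition}

\begin{question}[{\cite[Question 1.8 and the end of \S3]{CD}}]\label{question}
Suppose that $M$ is $C$-minimal, or weakly o-minimal. Does $T_1(M)$ imply $T_n(M)$ for all $n$?
\end{question}

We answer both parts negatively, and we do so over the valued fields that play the role of the real line. Let $k$ be $\C$ or $\R$, and let $K=k((t^\R))$ be the Hahn field with its valuation $v$, normalized by $v(t)=1$. When $k=\R$ we include the ordering. This field is spherically complete and its value group is Dedekind complete. The power series
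$$h(X)=\int_0^X\frac{e^\xi}{1+\xi}\,d\xi\ \in\Q[[X]]$$
defines a function on the maximal ideal of $K$. We do not add $h$ to the language, but only the relation
\begin{equation}\label{defR}
R(x,u,z)\ \Longleftrightarrow\ 0<v(u)\leq v(x)<\infty\ \text{ and }\ v\bigl(z-h(x)+h(u)\bigr)\geq v(t/x).
\end{equation}

\begin{theorem}\label{main}
Let $M$ be the expansion of the (ordered) valued field $K$ by the constant $t$ and the relation $R$.
\begin{enumerate}
\item $M$ is $C$-minimal if $k=\C$, and weakly o-minimal if $k=\R$.
\item $T_1(M)$ holds.
\item $T_2(M)$ fails. In fact $T_2(N)$ fails for every $N\equiv M$.
\end{enumerate}
\end{theorem}

Nor can 1-types be replaced in Question \ref{question} by types of some larger fixed arity. The next result is the absolute counterpart of the last assertion of Theorem \ref{known}.

\begin{theorem}\label{hierarchy}
For every $n\geq 1$ there are a $C$-minimal structure and a weakly o-minimal structure which satisfy $T_n$ but not $T_{n+1}$. They are reducts of the (ordered) valued field $K$ with its elements named.
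\end{theorem}

The undefinable type which we exhibit over $M$ adds one infinitesimal to the value group. For $C$-minimal fields, of any characteristic, a new value is unavoidable.

\begin{theorem}\label{positive}
Let $K\prec L$ be $C$-minimal fields with $vK=vL$. If $T_1(K)$ holds, then $T_n(K,L)$ holds for all $n$. Moreover, all types over $K$ realized in $L$ are generically stable.
\end{theorem}

The idea behind Theorem \ref{main} is that $R$ describes $h$ only up to an additive constant, with an error that decreases as $x$ approaches the boundary of the open unit ball. A point which is closer to the boundary than all points of $K$ pins down the constant. To see that no parameters from $K$ can do so, we construct an automorphism of an elementary extension which fixes $K$ pointwise, preserves $R$ and changes the constant. It is the exponential of a derivation, which we obtain by Ax's method of differential forms \cite{Ax}.

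The use of Ax's work to prove non-definability goes back to Bianconi \cite{Bia}; see also \cite{JKS}. Johnson \cite{JohW} recently used a derivation, in a different way, to build a weakly o-minimal field without generic differentiability. Our Proposition \ref{independence} is of the same kind as the transcendence results for non-elementary integrals in \cite{PT,JK}, and we prove the form we need directly. For pure ACVF, Theorem \ref{positive} follows from \cite[Theorem 12.18]{HHM2}. Its proof here combines the majority rule for generically stable types \cite{HP} with the description of types over finite sets by a smallest ball, as in \cite{GL}.

Section 2 contains the proof of Theorem \ref{positive}, Section 3 that of Theorem \ref{main}, and Section 4 that of Theorem \ref{hierarchy}.

\section{Definable types in $C$-minimal fields}

In this section only, $K$ is an arbitrary $C$-minimal field. We let $\U$ be a monster model of its theory, with value group $\Gamma$, and we write $\Gamma(A)$ for the set of $A$-definable elements of $\Gamma$. Balls may be open or closed, and we count the singletons and the whole field among them. Two balls are nested or disjoint, and no ball is a finite union of proper subballs.

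A definable set $X\subseteq\U$ is a Boolean combination of balls, so it has a canonical decomposition into Swiss cheeses \cite{Holly}. Let $S(X)$ consist of the balls occurring in this decomposition, together with the whole field. Then $X$ is a Boolean combination of members of $S(X)$. By compactness, as $X$ ranges over a definable family, $S(X)$ has bounded size and depends definably on the parameters.

Let $B$ and $X$ be defined over a small model. An element $b$ is \emph{generic in $B$} over this model if it lies in $B$ and in no proper subball defined over the model. Such an element lies in a ball $B'$ of the model exactly when $B\subseteq B'$. So if $|S(X)|\leq l$, then $b\in X$ exactly when $B\setminus X$ is covered by at most $l$ proper subballs of $B$. This is a definable condition on $B$ and the parameters of $X$.

We identify a definable type over $K$ with its $K$-definable global extension.

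\begin{definition}
A $K$-definable type $q(x)$ is \emph{generically stable} if for each formula $\phi(x,z)$ there is an integer $N_\phi$ with the following property. If $(c_i)$ is a Morley sequence of $q$ over $K$ and $\phi(x,e)\in q$, then $\phi(c_i,e)$ fails for at most $N_\phi$ indices $i$.
\end{definition}

\begin{lemma}\label{vote}
Let $q$ be a generically stable $K$-definable type and let $\Theta$ be a finite set of formulas $\theta(x,z)$. There are tuples $a_1,\ldots,a_N$ from $K$ such that, whenever $\theta\in\Theta$ and $\theta(x,e)\in q$, the formula $\theta(a_j,e)$ holds for more than $N/2$ indices $j$.
\end{lemma}

\begin{proof}
A Morley sequence of length $N>2\max_{\theta}N_\theta$ has this property. The property is expressed by a formula over $K$, because $q$ is $K$-definable. So some sequence in $K$ has it.
\end{proof}

\begin{proposition}\label{onemore}
Assume $T_1(K)$. If $\tp(a/K)$ is definable and generically stable, then $\tp(a,b/K)$ is definable for every single element $b$.
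\end{proposition}

\begin{proof}
Fix a formula $\phi(x,y,z)$ with $|y|=1$. Write $S(x,z)$ for $S(\phi(x,\U,z))$ and let $l$ bound its size. Let $\psi(x,B,z)$ express that the generic elements $y$ of the ball $B$ satisfy $\phi(x,y,z)$. For $w=(z_0,\ldots,z_l)$ and $J\subseteq\{1,\ldots,l\}$, put
$$S_J(x,w)=\{B\in S(x,z_0):\ \text{for }1\leq i\leq l,\ \psi(x,B,z_i)\text{ holds if and only if }i\in J\}.$$
Let $\theta_J^+(x;w,z)$ say that $S_J(x,w)$ is non-empty and that all its members $B$ satisfy $\psi(x,B,z)$. Define $\theta_J^-$ in the same way with $\neg\psi$. Apply Lemma \ref{vote} to $\tp(a/K)$ and the formulas $\theta_J^\pm$, to obtain $a_1,\ldots,a_N$ in $K$.

\begin{claim}\label{cl:majority}
There are $b_1,\ldots,b_N\in\U$ such that for all $m\in K^{|z|}$,
$$\phi(a,b,m)\ \Longleftrightarrow\ \phi(a_j,b_j,m)\text{ holds for more than $N/2$ indices }j.$$
\end{claim}

By compactness we may let $m$ range over a finite non-empty set $\Phi$. Let $B$ be the smallest ball containing $b$ in $\bigcup_{m\in\Phi}S(a,m)$, and choose $m_0\in\Phi$ with $B\in S(a,m_0)$. A ball of this union contains $b$ exactly when it contains $B$. Hence $\phi(a,b,m)$ and $\psi(a,B,m)$ are equivalent for $m\in\Phi$.

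For each $B'\in S(a,m_0)$ such that $\psi(a,B',m)$ and $\psi(a,B,m)$ differ for some $m\in\Phi$, choose one such $m$. List the chosen tuples as $m_1,\ldots,m_l$, using $m_0$ to fill the list. Put $w=(m_0,\ldots,m_l)$ and $J=\{i\geq 1:\psi(a,B,m_i)\}$. Then $B\in S_J(a,w)$, and all members of $S_J(a,w)$ agree with $B$ on $\Phi$. Thus for $m\in\Phi$ we have $\theta_J^+(a;w,m)$ if $\phi(a,b,m)$ holds, and $\theta_J^-(a;w,m)$ if it does not.

If $S_J(a_j,w)$ is non-empty, let $b_j$ be generic over $K$ in one of its members. Otherwise choose $b_j$ arbitrarily. Then $\theta_J^+(a_j;w,m)$ implies $\phi(a_j,b_j,m)$, and $\theta_J^-(a_j;w,m)$ implies $\neg\phi(a_j,b_j,m)$. The claim now follows from the choice of the $a_j$.

\medskip

Since $a_j$ lies in $K$ and $b_j$ is a single element, $T_1(K)$ shows that each set $\{m\in K^{|z|}:\phi(a_j,b_j,m)\}$ is definable in $K$. By Claim \ref{cl:majority}, the trace of $\phi(a,b,z)$ is a Boolean combination of these sets.
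\end{proof}

For pure ACVF the next statement is part of \cite[Proposition 2.9.1]{HL}. The relation with stable domination in $C$-minimal fields is studied in \cite{JohG}.

\begin{proposition}\label{orth}
If $q=\tp(c/K)$ is definable and $\Gamma(Kc)=vK$, then $q$ is generically stable.
\end{proposition}

\begin{proof}
Let $f(x,z)$ be a definable function to $\Gamma$. For each $e$ in $K$ there is $\gamma\in vK$ such that $f(x,e)=\gamma$ belongs to $q$. This is a first order statement over $K$, so it holds in $\U$, and $\gamma$ is then $Ke$-definable. By induction on length, we get
\begin{equation}\label{novalue}
\Gamma(Ad)=\Gamma(A)\quad\text{for all $A\supseteq K$ and all finite Morley sequences $d$ of $q$ over $A$.}
\end{equation}

\begin{claim}\label{cl:morley}
Let $e$ be a finite tuple from $\U$. If a Morley sequence $I=(c_i)_{i<\omega}$ of $q$ over $K$ is indiscernible over $Ke$, then it is a Morley sequence over $Ke$.
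\end{claim}

We argue by induction on $|e|$. Write $e=(e',e_0)$ with $e_0$ a single element, and put $A=Ke'$. By induction $I$ is a Morley sequence over $A$. Let $I'$ be a Morley sequence over $KeI$, indexed by $\omega$. Then $I+I'$ is a Morley sequence over $A$, and it suffices to show that $I$ and $I'$ have the same type over $Ae_0$.

Suppose not. Then for some $r$ and some formula $\phi$ over $A$, the formula $\phi(e_0,x_1,\ldots,x_r)$ holds on the increasing $r$-tuples of $I$ and fails on those of $I'$. Cut $I+I'$ into consecutive blocks $(d_i)_{i<\omega+\omega}$ of length $r$ and put $X_i=\phi(\U,d_i)$. Thus $e_0\in X_i$ if and only if $i<\omega$.

The sequence $(d_i)$ is $A$-indiscernible. By Ramsey's theorem, compactness and an automorphism over $A$, we can enumerate $S(X_i)$ as $B_{i,1},\ldots,B_{i,l}$ in such a way that $(d_i,B_{i,1},\ldots,B_{i,l})_i$ is $A$-indiscernible. Each $X_i$ is then the same Boolean combination of its $l$ balls. The radius of $B_{i,p}$ is $Ad_i$-definable, hence $A$-definable by (\ref{novalue}). So for fixed $p$ the balls $B_{i,p}$ have the same radius and are of the same kind. They are therefore all equal or pairwise disjoint. It follows that the truth value of $e_0\in X_i$ is constant outside a set of at most $l$ indices. This contradiction proves the claim.

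\medskip

Now suppose that no bound $N_\phi$ exists for some $\phi$. Subsequences of Morley sequences are Morley sequences, and ``$\phi(x,e)\in q$'' is a formula over $K$ in $e$. So compactness and Ramsey's theorem give a tuple $e$ and a Morley sequence $(c_i)_{i<\omega}$ over $K$, indiscernible over $Ke$, such that $\phi(x,e)\in q$ and $\neg\phi(c_i,e)$ for all $i$. This contradicts Claim \ref{cl:morley}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Every tuple $a$ from $L$ satisfies $\Gamma(Ka)=vK$. By Proposition \ref{orth}, its type is generically stable as soon as it is definable. The 1-types are definable by assumption, and Proposition \ref{onemore} leads from $n$-tuples to $(n+1)$-tuples.
\end{proof}

\section{Counterexample}

We return to $K=k((t^\R))$ with $k=\C$ or $k=\R$. In the second case, valued fields are understood to carry their ordering. A power series over $\Q$ can be evaluated on the maximal ideal of any Hahn field $k((t^G))$. We write $(k((t^G)),h)$ for the expansion of this valued field by the function $h$.

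\begin{fact}\label{facts}\
\begin{enumerate}
\item If $G\subseteq G'$ are non-trivial divisible ordered abelian groups, then $(k((t^G)),h)\prec(k((t^{G'})),h)$.
\item $(K,h)$ is $C$-minimal if $k=\C$, and weakly o-minimal if $k=\R$.
\item All types over the pure valued field $K$ are definable.
\end{enumerate}
\end{fact}

Here are the sources. With restricted analytic functions interpreted by their Taylor series, $\R((t^G))$ is a model of the model complete o-minimal theory $T_{an}$ \cite{DMM}. Its valuation ring is the convex hull of $\R$, hence is $T_{an}$-convex. The theory of models of $T_{an}$ with a proper $T_{an}$-convex subring is model complete and weakly o-minimal \cite{DL}. As $h$ has positive radius of convergence, this gives (1) and (2) for $k=\R$. Part (1) for $k=\C$ follows, since $\C((t^G))=\R((t^G))[i]$ and the real and imaginary parts of $h(X+iY)$ are convergent real power series.

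Part (2) for $k=\C$ is a case of the theorem of Lipshitz and Robinson \cite{LR}: a complete algebraically closed valued field of rank one is $C$-minimal in the language of separated power series. This language includes $h$ as a function on the maximal ideal.

For (3), an elementary pair of algebraically closed or real closed valued fields realizes only definable types if it is a separated extension and the same property holds for its pairs of value groups and of residue fields (\cite[Theorem 1.9]{CD} and \cite{CY}). Every extension of $K$ is separated, because $K$ is spherically complete \cite{Baur}. The remaining conditions hold by Theorem \ref{known}(1) and the stability of $\C$.

\begin{lemma}\label{one}
Every $C$-minimal expansion of the valued field $\C((t^\R))$, and every weakly o-minimal expansion of the valued field $\R((t^\R))$, satisfies $T_1$.
\end{lemma}

\begin{proof}
Let $a\notin K$ be an element of an elementary extension, and let $\phi(x,y)$ be a formula with $|x|=1$.

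In the $C$-minimal case, compactness gives a formula $\psi(x,z)$ of the valued field language such that each instance of $\phi$ is equivalent to an instance of $\psi$. So $\phi(a,m)$ holds if and only if there is $m'$ in $K$ with $\phi(K,m)=\psi(K,m')$ and $\psi(a,m')$. By Fact \ref{facts}(3) this is a definable condition on $m$.

In the weakly o-minimal case, the set $D=\{c\in K:c<a\}$ is definable by Fact \ref{facts}(3). Suppose that $a$ satisfies the formula defining $D$; the other case is symmetric. Then $a$ satisfies the formulas defining the sets $D\cap(c,+\infty)$, for $c\in D$. Each definable subset of $K$ contains or avoids one of these sets. So $\phi(a,m)$ holds if and only if $\phi(K,m)$ contains one of them, which is a definable condition on $m$.
\end{proof}

We now construct the derivation. Let $F=k((s^\R))$ be a second copy of the Hahn field, with maximal ideal $\mathfrak n$. Let $\Omega=\Omega_{F/k}$ be its module of K\"ahler differentials, in the purely algebraic sense. The $F$-linear maps $\Omega\to F$ correspond to the $k$-derivations of $F$, with no continuity requirement. For $x\in\mathfrak n$ put
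$$\omega_x=d(h(x))-h'(x)\,dx,\qquad \eta_x=\frac{d(e^x)}{e^x}-dx.$$
We need the following lemma of Ax \cite{Ax}, in the form given in \cite[Proposition 4]{Ros}.

\begin{fact}\label{ax}
Let $b_1,\ldots,b_r\in k$ be linearly independent over $\Q$, let $y_1,\ldots,y_r\in F^\times$ and let $z\in F$. If $\sum_j b_j\,dy_j/y_j=dz$ in $\Omega$, then each $y_j$ is algebraic over $k$.
\end{fact}

\begin{proposition}\label{independence}
The forms $\omega_x$, for $x\in\mathfrak n\setminus\{0\}$, are linearly independent over $F$. Hence there is a $k$-derivation $\delta$ of $F$ such that
\begin{equation}\label{delta}
\delta(h(x))-h'(x)\,\delta(x)=s^{-1}\qquad\text{for all }x\in\mathfrak n\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\partial=s\,d/ds$. Its field of constants is $k$, so $k$ is algebraically closed in $F$. It satisfies $\partial(f(x))=f'(x)\,\partial x$ for $f\in k[[X]]$ and $x\in\mathfrak n$. Let $\Lie$ be the Lie derivative along $\partial$, that is, the additive operator on $\Omega$ with $\Lie(f\,dg)=\partial f\,dg+f\,d(\partial g)$. Its kernel $H$ is a $k$-vector space. Elements of $H$ which are independent over $k$ are independent over $F$. Indeed, normalize a shortest $F$-linear relation so that one coefficient is $1$ and apply $\Lie$; this shows that all its coefficients lie in $k$.

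A direct computation gives $\Lie\eta_x=0$ and $d\eta_x=0$. From $h'(x)=e^x/(1+x)$ we get $d(h'(x))-h''(x)\,dx=h'(x)\eta_x$. Therefore
$$\Lie\omega_x=\partial x\,\bigl(d(h'(x))-h''(x)\,dx\bigr)=\partial(h(x))\,\eta_x,\qquad d\omega_x=-h'(x)\,\eta_x\wedge dx.$$
It follows that the form $\mu_x=\omega_x-h(x)\eta_x$ satisfies
\begin{equation}\label{mu}
\mu_x\in H,\qquad d\mu_x=\eta_x\wedge\mu_x.
\end{equation}
Let $E\subseteq H$ be the $k$-span of all the $\eta_x$, and let $FE$ be their $F$-span. By the first paragraph, $FE\cap H=E$.

\begin{claim}\label{cl:eta}
If $x_1,\ldots,x_r\in\mathfrak n$ are independent over $\Q$, then $\eta_{x_1},\ldots,\eta_{x_r}$ are independent over $F$.
\end{claim}

It is enough to consider a relation $\sum_i a_i\eta_{x_i}=0$ with $a_i\in k$. Write $a_i=\sum_j n_{ij}b_j$, where the $n_{ij}$ are integers and the $b_j\in k$ are independent over $\Q$. Put $y_j=\sum_i n_{ij}x_i$. The map $x\mapsto\eta_x$ is additive, so $\sum_j b_j\eta_{y_j}=0$. By Fact \ref{ax} each $e^{y_j}$ lies in $k$. Hence $y_j=0$ for all $j$, and all the $n_{ij}$ vanish. This proves the claim.

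\begin{claim}\label{cl:single}
If $x\in\mathfrak n\setminus\{0\}$, then $\mu_x\notin E$.
\end{claim}

Otherwise $d\mu_x=0$, so $\eta_x\wedge\mu_x=0$ by (\ref{mu}). As $\eta_x\neq0$, we get $\mu_x=b\eta_x$ for some $b\in F$, and applying $\Lie$ shows that $b\in k$. For $g=(h(x)+b)e^{-x}$, the equation $\mu_x=b\eta_x$ becomes
$$dg=\Bigl(\frac1{1+x}-g\Bigr)dx.$$
The element $x$ is transcendental over $k$, and $dg$ is a multiple of $dx$. So $g$ is algebraic over $k(x)$ and solves $g'+g=1/(1+x)$, where the prime is $d/dx$. Its normalized trace is a solution $g_0\in k(x)$ of the same equation. But at $x=-1$ the function $g_0'+g_0$ has either no pole or a pole of order at least two. This proves the claim.

\begin{claim}\label{cl:mu}
The forms $\mu_x$, for $x\in\mathfrak n\setminus\{0\}$, are independent over $k$ modulo $E$.
\end{claim}

Suppose that $\sum_{i=1}^r a_i\mu_{x_i}\in E$, with distinct non-zero $x_i$, with $a_i\in k^\times$ and with $r\geq1$ minimal. By Claim \ref{cl:single}, $r\geq2$. Applying $d$ gives
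$$\sum_i a_i\,\eta_{x_i}\wedge\mu_{x_i}=0.$$
Choose a $\Q$-linear map $\ell:\mathfrak n\to\Q$ with $\ell(x_1)\neq\ell(x_2)$. By Claim \ref{cl:eta} there is an $F$-linear map $D:\Omega\to F$ such that $D(\eta_x)=\ell(x)$ for all $x\in\mathfrak n$. Contracting the last equation with $D$, we find
$$\sum_i a_i\ell(x_i)\mu_{x_i}=\sum_i a_iD(\mu_{x_i})\eta_{x_i}\in FE\cap H=E.$$
Hence $\sum_{i\geq2}a_i(\ell(x_i)-\ell(x_1))\mu_{x_i}\in E$. This is a shorter non-trivial relation, which proves the claim.

\medskip

By Claim \ref{cl:mu} and the first paragraph, the $\mu_x$ are independent over $F$ modulo $FE$. Since $\omega_x-\mu_x\in FE$, the $\omega_x$ are independent over $F$. An $F$-linear map $\Omega\to F$ sending each of them to $s^{-1}$ gives the derivation $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The structure $M$ is a reduct of $(K,h)$ with $t$ named, and it contains the valuation (and the ordering). So (1) follows from Fact \ref{facts}(2), and (2) follows from Lemma \ref{one}.

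For (3), let $G=\R\times\R$ with the lexicographic order, and identify $\R$ with $\R\times\{0\}$. Then
$$K^*:=k((t^G))=F((t^\R)),$$
where $s$ is the monomial of value $(0,1)$. Thus $0<v(s)<r$ for every real $r>0$. We have $(K,h)\prec(K^*,h)$ by Fact \ref{facts}(1). So $M\prec M^*$, where $M^*$ is $K^*$ with the relation defined by (\ref{defR}). Let $A$ be the definable set given by $0<v(x)<\infty$, and consider
$$Y=\{(x,y)\in A(K)\times K:\ v(y-h(x))\geq v(t/x)\}.$$
Let $Y^*$ be the set defined by the same formula in $(K^*,h)$. For $x,y\in K$ we have
\begin{equation}\label{trace}
(x,y)\in Y\ \Longleftrightarrow\ M^*\models R(x,s,y-h(s)).
\end{equation}
The heart of the proof is the following claim.

\begin{claim}\label{cl:sigma}
There is an automorphism $\sigma$ of $M^*$ which fixes $K$ pointwise and does not preserve $Y^*$.
\end{claim}

Let $w$ be the $t$-adic valuation of $F((t^\R))$, so that $w(y)$ is the first coordinate of $v(y)$. Extend the derivation $\delta$ of Proposition \ref{independence} to $K^*$ coefficientwise. Then $t\delta$ is a derivation of $K^*$ which raises $w$ by at least $1$. As $K^*$ is complete for $w$, the series
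$$\sigma=\exp(t\delta)=\sum_{j\geq0}\frac{t^j\delta^j}{j!}$$
defines a field automorphism, with inverse $\exp(-t\delta)$. It fixes $K$ pointwise because $\delta$ vanishes on $k$. Since $w(\sigma y-y)\geq w(y)+1$, we have $v(\sigma y)=v(y)$ for all $y$, and $\sigma$ preserves the ordering when $k=\R$.

Write $y\equiv y'$ for $w(y-y')>1$. If $w(y)\geq0$ and $y_0\in F$ is the coefficient of $t^0$ in $y$, then $\sigma y\equiv y+t\,\delta(y_0)$. Now let $x\in A(K^*)$, so that $x_0\in\mathfrak n$. By Taylor's formula, the coefficients of $t^0$ in $h(x)$ and $h'(x)$ are $h(x_0)$ and $h'(x_0)$. Moreover $h(\sigma x)-h(x)-h'(x)(\sigma x-x)$ has $w$-value at least $2$. Therefore
$$\sigma(h(x))\equiv h(x)+t\,\delta(h(x_0)),\qquad h(\sigma x)\equiv h(x)+t\,h'(x_0)\,\delta(x_0).$$
Put $\epsilon(x)=\sigma(h(x))-h(\sigma x)$. We have $x_0\neq0$ exactly when $w(x)=0$, so (\ref{delta}) gives
\begin{equation}\label{defect}
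\epsilon(x)\equiv t/s\quad\text{if }w(x)=0,\qquad\qquad\epsilon(x)\equiv0\quad\text{if }w(x)>0.
\end{equation}

To see that $\sigma$ preserves $R$, let $0<v(u)\leq v(x)<\infty$. For every $z$,
$$\sigma\bigl(z-h(x)+h(u)\bigr)=\bigl(\sigma z-h(\sigma x)+h(\sigma u)\bigr)-\bigl(\epsilon(x)-\epsilon(u)\bigr).$$
So it suffices to check that $v(\epsilon(x)-\epsilon(u))\geq v(t/x)$. If $w(x)=0$, then $w(u)=0$ too, and (\ref{defect}) gives $w(\epsilon(x)-\epsilon(u))>1=w(t/x)$. If $w(x)>0$, then (\ref{defect}) gives $w(\epsilon(x)-\epsilon(u))\geq1>w(t/x)$. Hence $\sigma$ is an automorphism of $M^*$.

Finally, take $x=s^{1/2}$. The pair $(x,h(x))$ lies in $Y^*$. Its image under $\sigma$ does not, because $v(\epsilon(x))=v(t/s)<v(t/\sigma x)$. This proves the claim.

\medskip

Suppose that $Y$ were defined in $M$ by a formula with parameters from $K$. Since $(K,h)\prec(K^*,h)$, the same formula would define $Y^*$ in $M^*$, and $\sigma$ would preserve $Y^*$. So \emph{$Y$ is not definable in $M$}. By (\ref{trace}), the type of $(s,h(s))$ over $M$ is not definable, and $T_2(M)$ fails.

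It remains to treat an arbitrary $N\equiv M$. Call a set $Z\subseteq A(N)\times N$ \emph{coherent} if it projects onto $A(N)$ and if $R(x,u,y-y')$ holds for all $(x,y),(u,y')\in Z$ with $v(u)\leq v(x)$. This is a first order property of a definable set, so the next two claims finish the proof.

\begin{claim}\label{cl:nocoherent}
No coherent set is definable in $M$.
\end{claim}

\begin{claim}\label{cl:coherent}
If $N\equiv M$ satisfies $T_2$, then some coherent set is definable in $N$.
\end{claim}

In a model of the theory of $(K,h,t)$, let $B(x,y)$ be the closed ball with centre $y-h(x)$ and radius $v(t/x)$, for $x\in A$. When $v(u)\leq v(x)$ we have
\begin{equation}\label{inclusion}
B(u,y')\subseteq B(x,y)\ \Longleftrightarrow\ R(x,u,y-y').
\end{equation}

\emph{Proof of Claim \ref{cl:nocoherent}.} Let $Z\subseteq K^2$ be coherent. By (\ref{inclusion}), the balls $B(x,y)$ with $(x,y)\in Z$ form a chain, so they have a common point $c\in K$. Then $(x,y)\in Y$ if and only if there is $y'$ with $(x,y')\in Z$ and $v(y+c-y')\geq v(t/x)$. As $Y$ is not definable in $M$, neither is $Z$.

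\medskip

\emph{Proof of Claim \ref{cl:coherent}.} First, $N$ is spherically complete, by the argument of \cite[Proposition 2.6]{CD}. Suppose that a chain of balls of $N$ has empty intersection, and realize it by an element $a$ of an elementary extension. By $T_1(N)$, the closed balls of $N$ containing $a$ form a definable chain with empty intersection. There is no such chain in $M$, hence none in $N$.

Embed $N$ elementarily in the reduct of a sufficiently saturated model $\U$ of the theory of $(K,h,t)$. Among the balls $B(x,y)$ of $\U$ with $(x,y)\in A(N)\times N$, choose a maximal chain $\mathcal B$. We check that for each $u\in A(N)$ some ball $B(u,y')$ belongs to $\mathcal B$. We use that for $x_1,x_2\in A(N)$ with $v(x_2)\leq v(x_1)$, the set $R(x_1,x_2,N)$ is a ball of $N$, since this is true in $M$.

Suppose that $\mathcal B$ contains a ball $B(x,y)$ with $v(x)\leq v(u)$. By (\ref{inclusion}), this ball is contained in $B(u,y')$ for some $y'\in N$. The latter meets every member of $\mathcal B$, so it belongs to $\mathcal B$ by maximality. Otherwise, the sets $\{y'\in N:B(u,y')\subseteq B\}$, for $B\in\mathcal B$, form a chain of balls of $N$ by (\ref{inclusion}). For $y'$ in their intersection, $B(u,y')$ again belongs to $\mathcal B$ by maximality.

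Now take $c\in\bigcap\mathcal B$, and take $a\in\U$ with $0<v(a)<v(x)$ for all $x\in A(N)$. Put $b=h(a)+c$ and
$$Z=\{(x,y)\in N^2: R(x,a,y-b)\}=\{(x,y)\in A(N)\times N: c\in B(x,y)\}.$$
The first description and $T_2(N)$ show that $Z$ is definable in $N$. The second description and (\ref{inclusion}) show that it is coherent.
\end{proof}

\begin{remark}
Over a spherically complete model $K$ of ACVF, every tuple $a$ has a stably dominated type over $K\cup\Gamma(Ka)$ \cite[Theorem 12.18]{HHM2}. This fundamental result does not extend to $C$-minimal fields. Take $k=\C$, work in the theory of $M$, and let $a=(s,h(s))$. The value group is o-minimal and stably embedded (see \cite[\S2.1]{JohC}). So by Theorem \ref{known}(1), every tuple of values has a definable type over $M$. The same then holds for every tuple from $\operatorname{acl}^{eq}(K\cup\Gamma(Ka))$. If the type of $a$ over $K\cup\Gamma(Ka)$ were stably dominated, it would have a global extension definable over this algebraic closure, and $\tp(a/M)$ would be definable.
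\end{remark}

\section{Counterexamples in higher arity}

The undefinable set of Section 3 came from an additive constant which the structure could not determine. We now spread such a constant over $n+1$ coordinates, in such a way that no $n$ of them carry any information about it.

\begin{proof}[Proof of Theorem \ref{hierarchy}]
Fix $n\geq1$, and let $\U$ be a monster model of the theory of the pure (ordered) valued field $K$. Call a value $\gamma$ \emph{infinitesimal} if $0<\gamma<r$ for all real $r>0$. For such a $\gamma$ and $j\in\{0,\ldots,n\}$, put
$$S_{j,\gamma}=\{x\in\U: v(x-j)=\gamma\}.$$
These sets are pairwise disjoint and do not meet $K$. Let $P$ be the additive group of those $c\in\U$ with $v(c)>1-r$ for all real $r>0$. Each $S_{j,\gamma}$ is stable under translation by $P$.

Consider a family $(c_{j,\gamma})$ of elements of $P$ such that \emph{the sum $\sum_{j=0}^n c_{j,\gamma}$ does not depend on $\gamma$}. It defines a permutation of $\U$, which translates each $S_{j,\gamma}$ by $c_{j,\gamma}$ and fixes all other points. These permutations form a group $\Pi$.

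Every $g\in\Pi$ preserves the value of $x-y$, and also its sign when $k=\R$. Indeed, $gx-gy=x-y$ unless some $S_{j,\gamma}$ contains exactly one of $x$ and $y$. In that case $v(x-y)\leq\gamma$, while $gx-gy$ differs from $x-y$ by an element of $P$.

Call a definable subset $D$ of a power of $K$ \emph{invariant} if $D(\U)$ is preserved by $\Pi$. Let $M_n$ be the set $K$ with one predicate for each invariant set. The corresponding reduct of $\U$ is a sufficiently saturated elementary extension of $M_n$, on which $\Pi$ acts by automorphisms fixing $K$. Hence the sets definable in $M_n$ are exactly the invariant sets. They include the relation $C$, and the ordering when $k=\R$. So $M_n$ is $C$-minimal if $k=\C$ and weakly o-minimal if $k=\R$, being a reduct of such a structure. It remains to prove two claims.

\begin{claim}\label{cl:Tn}
$T_n(M_n)$ holds.
\end{claim}

\begin{claim}\label{cl:Tn1}
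$T_{n+1}(M_n)$ fails.
\end{claim}

\emph{Proof of Claim \ref{cl:Tn}.} Let $a\in\U^n$ and let $D(x,y)$ be invariant, with $|x|=n$. By Fact \ref{facts}(3), the type of $a$ over $K$ in the valued field language has a $K$-definable global extension $p$. The set $E=\{m:D(x,m)\in p\}$ is defined over $K$, and $E(K)$ is the trace of $D(a,y)$. We must show that $E$ is preserved by $\Pi$.

Let $m\in E$, and let $g\in\Pi$ be given by the family $(c_{j,\gamma})$. Let $a'$ realize the restriction of $p$ to $K(m,gm)$. Call $\gamma$ \emph{occupied} if some coordinate $a_i'$ lies in some $S_{j,\gamma}$. In that case $p$ contains the formula $0<v(x_i-j)<v(z)$ for all $z\in K$ of positive value. As $p$ is $K$-definable, it contains this formula for all $z\in\U$ of positive value. So if $\gamma$ is occupied, no coordinate of $m$ lies in $S_{0,\gamma}\cup\cdots\cup S_{n,\gamma}$.

The tuple $a'$ has only $n$ coordinates. So for each occupied $\gamma$ there is an index $j(\gamma)\in\{0,\ldots,n\}$ such that $S_{j(\gamma),\gamma}$ contains none of them. Modify the family at each occupied $\gamma$, by placing the whole sum $\sum_j c_{j,\gamma}$ at the index $j(\gamma)$ and $0$ at the other indices. The resulting $g'\in\Pi$ satisfies $g'a'=a'$ and $g'm=gm$. Since $D(a',m)$ holds and $D$ is invariant, $D(a',gm)$ holds. Thus $gm\in E$.

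\medskip

\emph{Proof of Claim \ref{cl:Tn1}.} Let $X$ be the set of tuples $x=(x_0,\ldots,x_n)$ for which the values $v(x_j-j)$ are equal, positive and finite. Let $\lambda(x)$ be this common value, and let $\Sigma(x)=\sum_j(x_j-j)$. Put
$$D=\{(x,y)\in X^2:\ \lambda(y)\leq\lambda(x)\text{ and }v(\Sigma(x)-\Sigma(y))\geq1-\lambda(x)\}.$$
An element of $\Pi$ preserves $X$ and $\lambda$. It adds one fixed $c\in P$ to $\Sigma(x)$ when $\lambda(x)$ is infinitesimal, and leaves $\Sigma(x)$ unchanged otherwise. Let $\lambda(y)\leq\lambda(x)$. If $\lambda(x)$ is infinitesimal, then so is $\lambda(y)$, and $\Sigma(x)-\Sigma(y)$ is unchanged. If not, then $v(c)>1-\lambda(x)$. Hence $D$ is invariant.

Choose $u\in\U$ with $v(u)$ infinitesimal, and let $a=(-nu,1+u,\ldots,n+u)$. Then $a\in X$, $\lambda(a)=v(u)$ and $\Sigma(a)=0$. The trace of $D(x,a)$ on $K^{n+1}$ is the set of $K$-points of
$$Y_n=\{x\in X: v(\Sigma(x))\geq1-\lambda(x)\}.$$
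Let $g\in\Pi$ be given by $c_{0,\gamma}=t/u^2$ for all $\gamma$, and $c_{j,\gamma}=0$ for $j\geq1$. Then $a\in Y_n(\U)$, but $ga\notin Y_n(\U)$, because $v(\Sigma(ga))=1-2v(u)$. So $Y_n$ is not invariant, and the $(n+1)$-type of $a$ over $M_n$ is not definable.
\end{proof}

Three questions remain open. The automorphism of Section 3 requires residue characteristic zero, and we do not know an analogue of Theorem \ref{main} in positive residue characteristic. We do not know whether the structures of Theorem \ref{hierarchy} can be chosen to be expansions of fields when $n\geq2$. Finally, the relation $R$ defines a ball for each pair $(x,u)$ without providing a centre for it. We do not know whether $T_1(M)$ implies $T_n(M)$ in every $V$-minimal theory in the sense of \cite{HK}, where such centres exist up to a finite choice.

\end{document}
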